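# Which Groups Obey Brouwer's Fixed-Point Theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group has the fixed-point property (FPP) if each of its actions by homeomorphisms on a compact convex set has a fixed point. We prove that every infinite finitely generated group with FPP maps onto $\mathbb Z$ with finite kernel. As a consequence, a torsion-free group has FPP if and only if it embeds in $\mathbb Q$. We thereby answer questions of Monod, Tamuz, and Teryoshin: the lamplighter group does not have FPP, and FPP implies the fixed-point property for cones, supramenability, and the absence of free subsemigroups.

**Keywords:** fixed points, group actions, compact convex sets, absolute retracts

## 1 Introduction

Let $K$ be a non-empty compact convex subset of a Hausdorff locally convex space. The theorem of Brouwer, as extended by Schauder and Tychonoff [19], states that every continuous map $K\to K$ has a fixed point. In particular, every action of $\mathbb Z$ on $K$ has a fixed point. For other groups, the case of *affine* actions is well understood: fixed points always exist precisely when the group is amenable [4].

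For arbitrary continuous actions, the classical results concern finite groups. Smith theory provides fixed points for finite $p$-groups [18]. Floyd and Richardson found an action of $A_5$ on a disc without a fixed point [6], and Oliver determined which finite groups have smooth actions of this kind [15]. Our subject here is infinite groups.

Say that a group has the *fixed-point property (FPP)* if every action of it by homeomorphisms, on every $K$ as above, has a point fixed by the whole group. The study of FPP for infinite groups was recently put forward by Monod, Tamuz, and Teryoshin [14]. They prove that $\mathbb Z\times\mathbb Z/p\mathbb Z$ has FPP for every prime $p$, and that the infinite dihedral group does not. They also show that FPP implies Furstenberg's Tychonoff property [7], and hence amenability. They leave open:

- whether the lamplighter group has FPP;
- whether FPP excludes free subsemigroups, implies supramenability [17], or implies the fixed-point property for cones [13] (see [14, Question 1.5]).

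A small example shows how fixed points can be avoided. The maps $\zeta\mapsto\zeta+1$ and $\zeta\mapsto-\zeta$ extend to the disc obtained by adding a circle at infinity to $\mathbb C$. The first moves every interior point and the second moves every boundary point. This device relies on having translations. It does not apply to the lamplighter group, whose lamps have finite order.

**Main contributions.** We show that an infinite finitely generated group with FPP maps onto $\mathbb Z$ with finite kernel. In an arbitrary group with FPP, the elements of finite order therefore form a locally finite normal subgroup, and the quotient embeds in $\mathbb Q$. For torsion-free groups this gives a complete classification: those with FPP are exactly the subgroups of $\mathbb Q$. The first question above thus has a negative answer, and all three parts of the second have positive answers.

One step of our argument comes from the work of D'Costa, Lefaucheux, Ouaknine, and Worrell [5] on linear flows trapped in a compact polytope. They obtain an equilibrium by applying Brouwer's theorem at dyadic times and intersecting the resulting fixed sets. This step does not need linearity, and it gives the positive half of our classification. They also dispose of rotation by passing from a spiral to its centre. Spirals and their centres appear in our negative half as well. We first introduce rotation so that the only fixed points are centres of spirals. We then replace the region around each centre by a space on which the group has no fixed point.

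Several classical constructions enter the proof. The spirals come from Borsuk's acyclic continuum with a fixed-point-free homeomorphism [2] and from Lima's action of the affine group on the disc [10]. One of our replacement spaces is modelled on Plante's actions on the line [16]. The algebraic case distinction belongs to the theory of Bieri, Neumann, and Strebel [1]. The new step is to combine these into fixed-point-free actions that cover all groups outside the stated class.

Finally, our results reduce the study of FPP to finite groups and to groups that map onto $\mathbb Z$ with finite kernel. We do not determine which of these have FPP.

## 2 Preliminaries

### 2.1 The Fixed-Point Property

Groups are discrete and act by homeomorphisms. A *fixed point* of an action is a point fixed by every element of the group. The following standard fact is proved by co-induction.

**Lemma 1.** *FPP passes to quotients and to subgroups.*

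*Proof.* The claim for quotients is immediate. Let $H\le G$ act on a compact convex set $K$ without a fixed point, and put
$$\widetilde K=\{f:G\to K\mid f(hx)=hf(x)\text{ for all }h\in H,\ x\in G\}.$$
Restriction to a set $R$ of right coset representatives is a homeomorphism from $\widetilde K$ onto the compact convex set $K^R$. The group $G$ acts by $(gf)(x)=f(xg)$. A fixed point would be a constant function whose value is fixed by $H$. ∎

Oliver's theorem [15] states that a finite group $F$ acts smoothly on some closed disc without a fixed point if and only if there is no chain $F_1\trianglelefteq F_2\trianglelefteq F$ with $F_2/F_1$ cyclic and with $F_1$ and $F/F_2$ of prime-power order. The group $(\mathbb Z/30\mathbb Z)^2$ has three non-cyclic Sylow subgroups, so it has no such chain. Hence $\mathbb Z^2$ does not have FPP.

### 2.2 Absolute Retracts

A metrisable space $X$ is an *absolute retract (AR)* if every continuous map into $X$ from a closed subset of a metric space extends to the whole space. It is an *absolute neighbourhood retract (ANR)* if every such map extends to a neighbourhood of the subset.

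We use the following elementary facts [12]. Non-empty convex subsets of $\mathbb R^{\mathbb N}$ are ARs. Retracts and finite products of ARs are ARs, and ARs are contractible. Open subsets, finite products, and finite disjoint unions of ANRs are ANRs.

By a *resolution* of a space $U$ we mean a continuous proper surjection $q:Z\to U$ such that $Z$ is a locally compact separable ANR and every fibre of $q$ is an AR. We need three deeper theorems.

- **Edwards** (see [3, 12]). If $X$ is a compact AR and $Q=[0,1]^{\mathbb N}$ is the Hilbert cube, then $X\times Q$ is homeomorphic to $Q$.
- **Haver** [9] (see also [12]). Let $q:Z\to U$ be a resolution of a locally compact separable ANR, and let $\mathcal U$ be an open cover of $U$. Then there are a continuous map $\sigma:U\to Z$ and a homotopy $\eta$ from $\mathrm{id}_Z$ to $\sigma q$ such that each set $q(\eta(\{z\}\times[0,1]))$ lies in a member of $\mathcal U$.
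- **Wojdysławski** [20]. If $K$ is a non-empty compact, connected, locally connected metric space, then the space $2^K$ of its non-empty closed subsets, with the Hausdorff metric, is an AR.

Suppose that a group acts without a fixed point on a compact AR $X$. Letting it act trivially on $Q$ gives an action without a fixed point on $X\times Q\cong Q$, and $Q$ is convex. To refute FPP it therefore suffices to construct an action on a compact AR.

### 2.3 Splittings and Their Trees

Let $G$ be finitely generated. A *splitting* of $G$ is a triple $(\chi,t,H)$, where $\chi:G\to\mathbb Z$ is a homomorphism, $\chi(t)=1$, and $H$ is a subgroup of $N=\ker\chi$ such that
$$tHt^{-1}\subseteq H\qquad\text{and}\qquad N=\bigcup_{n\ge0}t^{-n}Ht^n .$$
We do not require $H$ to be finitely generated. The splitting is *branching* if $H\ne N$.

The associated Bass–Serre tree has the countable vertex set $V=G/H$. The vertex $v=gH$ has *level* $\ell(v)=\chi(g)$ and *parent* $v^\uparrow=gt^{-1}H$. The parent is well defined because $tHt^{-1}\subseteq H$. The group $G$ acts transitively on $V$, commutes with the parent map, and shifts levels. If the splitting is branching, then level $0$ contains at least two vertices.

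The vertices $v_n=t^nH$, for $n\in\mathbb Z$, form the *axis*, and $v_n^\uparrow=v_{n-1}$. Their stabilisers $t^nHt^{-n}$ increase to $N$ as $n\to-\infty$. Hence, for each $g\in G$,
$$gv_n=v_{n+\chi(g)}\quad\text{for all sufficiently negative }n. \tag{1}$$
In particular, every vertex has an ancestor on the axis.

## 3 Reducing the Problem to Groups That Map onto $\mathbb Z$

We begin with the intersection argument used in [5], stated for an arbitrary group. No novelty is claimed for the results of this section.

**Theorem 2.** *A group has FPP if and only if all its finitely generated subgroups do.*

*Proof.* Necessity is Lemma 1. For sufficiency, let $G$ act on a compact convex set $K$. For each finite $S\subseteq G$, the set $F_S$ of points fixed by $S$ is closed, and it is non-empty by assumption. We have $F_S\cap F_{S'}=F_{S\cup S'}$, so by compactness all the sets $F_S$ have a common point. ∎

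Finitely generated subgroups of $\mathbb Q$ are cyclic, so Tychonoff's theorem gives the following.

**Corollary 3.** *Every subgroup of $\mathbb Q$ has FPP.*

In the opposite direction, a fixed point in a suitable infinite-dimensional polytope carries algebraic information. The next lemma is a form of a theorem of Grigorchuk on Tychonoff groups [8].

**Lemma 4.** *An infinite finitely generated group $G$ with FPP maps onto $\mathbb Z$.*

*Proof.* Let $S$ be a finite symmetric generating set, with word length $|\cdot|$, and put $M=|S|+1$. Let $P$ be the set of functions $u:G\to(0,\infty)$ satisfying
$$u(1)=1,\qquad u(xs)\le Mu(x),\qquad \sum_{s\in S}u(xs)\ge Mu(x)$$
for all $x\in G$ and $s\in S$. These conditions give $M^{-|x|}\le u(x)\le M^{|x|}$, so $P$ is a compact convex subset of $\mathbb R^G$.

Choose $g_n\in G$ with $|g_n|\to\infty$. The function $u_n(x)=M^{|g_n|-|g_n^{-1}x|}$ satisfies all the conditions except the last one at $x=g_n$. A pointwise limit of a subsequence therefore lies in $P$, so $P$ is non-empty.

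The group acts on $P$ by $(gu)(x)=u(g^{-1}x)/u(g^{-1})$. A fixed point $u$ is a homomorphism to the multiplicative group $(0,\infty)$. It is non-trivial because $\sum_su(s)>|S|$. Its image is a non-trivial, finitely generated, torsion-free abelian group, and so maps onto $\mathbb Z$. ∎

## 4 Determining the Structure of a Finitely Generated Group with FPP

This section is devoted to our main theorem.

**Theorem 5.** *An infinite finitely generated group with FPP maps onto $\mathbb Z$ with finite kernel.*

The proof has four parts. Subsection 4.1 shows that an open subset of a compact AR may be replaced by a resolution. The group action on the resolution needs to match the original action only near the boundary of the open set, which leaves room to remove fixed points in the interior.

Subsection 4.2 applies this to groups with branching splittings in two opposite directions. Subsection 4.3 treats splittings over an infinite finitely generated subgroup $H$, according to the eigenvalues of $t$ on $\mathrm{Hom}(H,\mathbb C)$. Subsection 4.4 shows that these two situations cover every group in which $\ker\chi$ is infinite. Lemmas whose proofs are only sketched here are proved in full in Appendix A.

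### 4.1 Replacing an Open Set by a Resolution

Let $(Y,d)$ be a compact AR, let $U\subsetneq Y$ be open, and let $q:Z\to U$ be a resolution. Write $Z\cup\{\infty\}$ for the one-point compactification of $Z$, and define
$$X=\{(z,q(z))\mid z\in Z\}\ \cup\ \{(\infty,y)\mid y\in Y\setminus U\}\ \subseteq\ (Z\cup\{\infty\})\times Y .$$
Since $q$ is proper, $X$ is closed, and hence compact and metrisable.

We regard $X$ as the union of the open set $Z$ and the closed set $Y\setminus U$. The projection $X\to Y$ extends $q$, and we denote it by $q$ as well. Its fibre over a point $y\in Y\setminus U$ is a singleton, so compactness gives
$$x_n\to y\text{ in }X\iff q(x_n)\to y\text{ in }Y\qquad(y\in Y\setminus U). \tag{2}$$

**Lemma 6 (Replacement).** *The space $X$ is an AR. Suppose moreover that a group $G$ acts on $Z$, and acts on $Y$ preserving $U$. Assume that, for each $g\in G$,*
$$d\big(q(gz),\,g\,q(z)\big)\to0\quad\text{as $z$ leaves every compact subset of }Z. \tag{3}$$
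*Then the actions on $Z$ and on $Y\setminus U$ combine to an action on $X$. In particular, if neither of these two actions has a fixed point, then $G$ does not have FPP.*

*Proof sketch.* To extend a map into $X$, we extend its projection to $Y$. Over $U$ we also extend the map itself to a neighbourhood. Haver's theorem lets us interpolate between the two extensions along paths that shrink near $Y\setminus U$. Continuity of the action follows from (2) and (3). See Appendix A.1. ∎

### 4.2 Removing the Centres of Two Spirals

Let $E=\mathbb C\times[0,\infty)$, and let $\iota(\zeta,s)=(-\zeta,s)$ be the half-turn of $E$. The map $\frac12\iota$ draws every point of $E$ towards the origin. The following is a version of Borsuk's construction [2].

**Lemma 7.** *There are a solid cylinder $Y$, a homeomorphism $T$ of $Y$, and disjoint open $T$-invariant sets $U_+,U_-\subseteq Y$ such that:*

1. *every fixed point of $T$ lies in $U_+\cup U_-$;*
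2. *each of $T|_{U_+}$ and $T^{-1}|_{U_-}$ is topologically conjugate to $\frac12\iota$ on $E$.*

*Proof sketch.* The map $T$ pushes points up the cylinder and rotates each end face about a centre. The set $U_+$ is a tube attracted to the top centre, and $U_-$ is a tube repelled from the bottom centre. The two tubes wind past each other without meeting. See Appendix A.2. ∎

We shall rebuild each tube from a tree.

**Lemma 8.** *Let $(\chi,t,H)$ be a branching splitting of $G$. Then there are a resolution $\rho:W\to(-\infty,\infty]$ and an action of $G$ on $W$ without a fixed point such that, for each $g\in G$,*
$$\rho(gx)=\rho(x)+\chi(g)\quad\text{for all $x$ outside a compact subset of }W.$$

*Proof sketch.* We compactify the Bass–Serre tree and delete the end fixed by $G$. The map $\rho$ is the projection onto the axis, and the identity follows from (1). See Appendix A.4. ∎

**Proposition 9.** *If $G$ has branching splittings $(\chi,t,H_+)$ and $(-\chi,t^{-1},H_-)$, then $G$ does not have FPP.*

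*Proof.* Take $Y$, $T$, and $U_\pm$ from Lemma 7, and let $g\in G$ act on $Y$ as $T^{\chi(g)}$. Put $U=U_+\cup U_-$, which is a proper subset of the connected space $Y$. After identifying $U_\pm$ with $E$, the element $g$ acts on $U_\pm$ as $(\frac12\iota)^{\pm\chi(g)}$.

Let $\rho_\pm:W_\pm\to(-\infty,\infty]$ be given by Lemma 8 for the two splittings. Let $L$ be the set of unit vectors in $E$. It is a closed hemisphere, and hence an AR. On $Z_\pm=L\times W_\pm$ define
$$g(l,x)=(\iota^{\chi(g)}l,\ gx),\qquad q(l,x)=2^{-\rho_\pm(x)}\,l\in U_\pm .$$

The map $q$ is continuous, proper, and onto $U_\pm$. Its fibre over the origin is $L\times\rho_\pm^{-1}(\infty)$, and each other fibre is a copy of a fibre of $\rho_\pm$. Thus $q:Z_+\sqcup Z_-\to U$ is a resolution. Outside a compact set depending on $g$, we have
$$q(g(l,x))=2^{-\rho_\pm(x)\mp\chi(g)}\,\iota^{\chi(g)}l=g\,q(l,x),$$
so (3) holds.

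The group has no fixed point in $Z_\pm$, because it has none in $W_\pm$. It has no fixed point in $Y\setminus U$, because $T$ has none there. Lemma 6 now applies. ∎

As an illustration, take the lamplighter group $(\mathbb Z/p\mathbb Z)\wr\mathbb Z$, with $t$ the shift. Let $H_+$ be generated by the lamps at non-negative positions, and $H_-$ by those at non-positive positions. Both splittings are branching, so this group does not have FPP.

### 4.3 Constructing an Action for Each Eigenvalue

For the remaining groups we use a single spiral. We twist the circle at infinity of the plane, as in Lima's example [10].

**Lemma 10.** *Let $\chi:G\to\mathbb Z$ be a surjective homomorphism and let $\lambda\in\mathbb C\setminus\{0,1\}$. Let $q:Z\to\mathbb C$ be a resolution, and let $G$ act on $Z$ without a fixed point. If $q(gz)-\lambda^{\chi(g)}q(z)$ is bounded on $Z$ for each $g\in G$, then $G$ does not have FPP.*

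*Proof.* Since $\lambda\ne1$, we can choose $\beta\in\mathbb R$ such that $\omega=(\lambda/|\lambda|)\,|\lambda|^{i\beta}$ is different from $1$. The formula
$$j(\zeta)=\frac{\zeta\,|\zeta|^{i\beta}}{1+|\zeta|},\qquad j(0)=0,$$
defines a homeomorphism from $\mathbb C$ onto the interior $U$ of the closed unit disc $Y$. For $k\in\mathbb Z$ we have
$$\zeta_n\to\infty\ \text{ and }\ \zeta_n'/\zeta_n\to\lambda^k\quad\Longrightarrow\quad j(\zeta'_n)/j(\zeta_n)\to\omega^k. \tag{4}$$

By (4), the map $j(\zeta)\mapsto j(\lambda\zeta)$ extends to a homeomorphism $T$ of $Y$ that multiplies the boundary circle by $\omega$. Let $g$ act on $Y$ as $T^{\chi(g)}$. There is no fixed point on the boundary.

If $z$ leaves every compact subset of $Z$, then $q(z)\to\infty$ and $q(gz)/q(z)\to\lambda^{\chi(g)}$. By (4), both $jq(gz)$ and $T^{\chi(g)}jq(z)$ differ from $\omega^{\chi(g)}jq(z)$ by quantities tending to zero. Hence (3) holds for the resolution $jq$, and Lemma 6 applies. ∎

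The eigenvalue zero does not yield an affine action on the plane. The next lemma supplies a substitute on which $t$ behaves like a dilation.

**Lemma 11.** *Let $(\chi,t,H)$ be a splitting of $G$, and let $\psi:H\to\mathbb R$ be a non-zero homomorphism that vanishes on $tHt^{-1}$. Then there are a resolution $\rho:W\to\mathbb R$ and an action of $G$ on $W$ without a fixed point such that $\rho(gx)-2^{-\chi(g)}\rho(x)$ is bounded on $W$ for each $g\in G$.*

*Proof sketch.* Each vertex of the tree receives a coordinate in $[-\infty,\infty]$, which its stabiliser translates by means of $\psi$. This coordinate must be $-\infty$ when the parent's coordinate is below a threshold, and $+\infty$ when it is above. The resulting space has exactly two fixed points, which we delete. The coordinates on the axis determine $\rho$. See Appendix A.5. ∎

**Proposition 12.** *If $G$ has a splitting $(\chi,t,H)$ with $H$ infinite and finitely generated, then $G$ does not have FPP.*

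*Proof.* Suppose that $G$ has FPP. By Lemmas 1 and 4, the finite-dimensional vector space $\mathrm{Hom}(H,\mathbb C)$ is non-zero. Conjugation by $t$ induces a linear map on this space, and that map has an eigenvector. We thus obtain $\lambda\in\mathbb C$ and a non-zero homomorphism $\psi:H\to\mathbb C$ with
$$\psi(tht^{-1})=\lambda\psi(h)\qquad(h\in H).$$

When $\lambda\neq0$, we extend $\psi$ to $N=\ker\chi$ by setting $\psi(a)=\lambda^{-n}\psi(t^nat^{-n})$ for any sufficiently large $n$. The value is independent of $n$. The extension is a homomorphism and satisfies the displayed identity on all of $N$.

**Case $\lambda\notin\{0,1\}$.** Let $at^k$, with $a\in N$, act on $\mathbb C$ by $\zeta\mapsto\lambda^k\zeta+\psi(a)$. This is an action of $G$. It contains a non-zero translation, so it has no fixed point. Lemma 10, with $q$ the identity, gives a contradiction.

**Case $\lambda=1$.** The map $at^k\mapsto(\psi(a),k)$ is a homomorphism $G\to\mathbb C\times\mathbb Z$. Its image is free abelian of finite rank at least two. Hence $G$ maps onto $\mathbb Z^2$, which does not have FPP. This contradicts Lemma 1.

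**Case $\lambda=0$.** Replacing $\psi$ by its real or imaginary part, we may assume that it is real-valued and non-zero. Take $W$ and $\rho$ from Lemma 11. On $Z=W\times\mathbb R$ define
$$g(x,y)=(gx,\ 2^{-\chi(g)}y),\qquad q(x,y)=\rho(x)+iy .$$
Then $q:Z\to\mathbb C$ is a resolution, the action has no fixed point, and $q(gz)-2^{-\chi(g)}q(z)$ is bounded for each $g$. Lemma 10, with multiplier $\frac12$, gives a contradiction. ∎

### 4.4 Combining the Constructions

*Proof of Theorem 5.* Let $G$ be infinite and finitely generated, with FPP. Lemma 4 provides a surjection $\chi:G\to\mathbb Z$. Choose $t$ with $\chi(t)=1$, and complete it to a generating set $t,a_1,\dots,a_r$ with every $a_i$ in $N=\ker\chi$. The conjugates $t^na_it^{-n}$, for $n\in\mathbb Z$, generate $N$. Define
$$H_+=\langle t^na_it^{-n}\mid n\ge0,\ i\le r\rangle,\qquad H_-=\langle t^na_it^{-n}\mid n\le0,\ i\le r\rangle .$$

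Both $(\chi,t,H_+)$ and $(-\chi,t^{-1},H_-)$ are splittings. By Proposition 9, one of them is not branching. Replacing $(\chi,t)$ by $(-\chi,t^{-1})$ if necessary, we may assume that $H_-=N$.

The finitely many elements $ta_it^{-1}$ then lie, for some $m$, in
$$H=\langle t^{-n}a_it^{n}\mid 0\le n\le m,\ i\le r\rangle .$$
It follows that $tHt^{-1}\subseteq H$. The increasing union $\bigcup_{n\geq 0}t^{-n}Ht^n$ contains every $t^ka_it^{-k}$, so $(\chi,t,H)$ is a splitting.

By Proposition 12, the finitely generated group $H$ is finite. Therefore $tHt^{-1}=H$, and $N=H$ is finite. ∎

## 5 The General Case

We now drop the assumption of finite generation.

**Theorem 13.** *If $G$ has FPP, then its elements of finite order form a locally finite normal subgroup $F$, and $G/F$ embeds in $\mathbb Q$. A torsion-free group has FPP if and only if it embeds in $\mathbb Q$.*

*Proof.* By Lemma 1 and Theorem 5, every finitely generated subgroup of $G$ is finite or maps onto $\mathbb Z$ with finite kernel. A subgroup generated by finitely many elements of finite order cannot map onto $\mathbb Z$, so it is finite. Hence $F$ is a locally finite subgroup, and it is clearly normal.

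Every finitely generated subgroup of $G/F$ is trivial or infinite cyclic. Thus $G/F$ is torsion-free abelian of rank at most one, and embeds in $\mathbb Q$. The last assertion follows on combining this with Corollary 3. ∎

A group is *subexponential* if $|S^n|^{1/n}\to1$ for each non-empty finite subset $S$. Subexponential groups have the fixed-point property for cones, and that property implies supramenability [13]. Supramenable groups contain no free subsemigroup of rank two [17]. By Theorem 5, finitely generated subgroups of a group with FPP have at most linear growth. We obtain the answer to [14, Question 1.5].

**Corollary 14.** *Every group with FPP has the fixed-point property for cones, is supramenable, and contains no free subsemigroup of rank two.*

For countable groups, the necessary conditions above already follow if every action on the Hilbert cube has a fixed point. Indeed, that assumption passes to subgroups by the proof of Lemma 1, and every other action used in the proof of Theorem 5 is on a compact AR.

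## A Proofs for Section 4

### A.1 Proof of Lemma 6

**A family of paths.** Put $\delta(y)=d(y,Y\setminus U)$. Apply Haver's theorem to the cover of $U$ by the open balls with centre $y\in U$ and radius $\delta(y)/2$. Two points $y_1,y_2$ of one such ball satisfy $d(y_1,y_2)\le2\delta(y_1)$. We therefore obtain $\sigma$ and $\eta$ with
$$d\big(q\eta(z,s),q(z)\big)\le2\delta(q(z)),\qquad d\big(q\sigma(y),y\big)\le2\delta(y).$$
The second inequality follows from the first at $s=1$, since $q$ is onto.

For $y\in Y\setminus U$, set $\sigma(y)=y$ and $\eta(y,s)=y$. By the two inequalities and (2), the extended maps $\sigma:Y\to X$ and $\eta:X\times[0,1]\to X$ are continuous.

Since $Y$ is an AR, there is a continuous map $e:Y\times Y\times[0,1]\to Y$ with $e(a,b,0)=a$, $e(a,b,1)=b$, and $e(a,a,s)=a$. For $x\in X$ and $y\in Y$, let $\Gamma(x,y,\cdot)$ be the path $\eta(x,\cdot)$ followed by the path $\sigma(e(q(x),y,\cdot))$. The map $\Gamma:X\times Y\times[0,1]\to X$ is continuous, and
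$$\Gamma(x,y,0)=x,\qquad\Gamma(x,y,1)=\sigma(y),\qquad\Gamma(y,y,s)=y\ \text{ for }y\in Y\setminus U.$$

**Extending a map.** Let $A$ be a closed subset of a metric space $M$, and let $f:A\to X$ be continuous. Extend $qf$ to a continuous map $F:M\to Y$. The set $M'=F^{-1}(U)$ is open in $M$, and $A'=A\cap M'=f^{-1}(Z)$ is closed in $M'$.

Since $Z$ is an ANR, $f|_{A'}$ extends to a map $f':O\to Z$, where $O$ is an open neighbourhood of $A'$ in $M'$. After shrinking $O$, we may assume that
$$d\big(qf'(m),F(m)\big)<\delta(F(m))\qquad(m\in O). \tag{5}$$
Choose a continuous function $\tau:M'\to[0,1]$ that equals $0$ on $A'$ and equals $1$ on a neighbourhood of $M'\setminus O$. Define
$$\tilde f(m)=\begin{cases}\Gamma(f'(m),F(m),\tau(m))&\text{if }m\in O,\\ \sigma(F(m))&\text{if }m\in M\setminus O.\end{cases}$$
This map extends $f$, and it is continuous on $M'$.

Now let $m\notin M'$, and put $y=F(m)=\tilde f(m)\in Y\setminus U$. Since $\sigma F$ is continuous, we need only consider sequences $m_n\to m$ with $m_n\in O$. For these, $F(m_n)\to y$, and (5) gives $qf'(m_n)\to y$. By (2), $f'(m_n)\to y$. Since $\Gamma$ is uniformly continuous and $\Gamma(y,y,\cdot)$ is constant, we get $\tilde f(m_n)\to y$. Thus $\tilde f$ is continuous, and $X$ is an AR.

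**The action.** Each $g\in G$ is continuous on the open set $Z$, and its restriction to $Y\setminus U$ is continuous. Suppose that points $z_n\in Z$ converge to $y\in Y\setminus U$. Then $z_n$ leaves every compact subset of $Z$, and $q(z_n)\to y$. Condition (3) gives $q(gz_n)\to gy$, so $gz_n\to gy$ by (2). Hence every element of $G$ acts continuously on $X$. The last assertion of the lemma follows from Edwards's theorem. ∎

### A.2 Proof of Lemma 7

Let $D=\{w\in\mathbb C\mid|w|\le2\}$, and let $D_+$ be the open unit disc. Define a flow on $D$ by
$$R_+^r(w)=\begin{cases}\dfrac{2^{-r}e^{i\pi r}w}{1-|w|+2^{-r}|w|}&\text{if }|w|\le1,\\[2mm] e^{i\pi r}w&\text{if }|w|\ge1.\end{cases}$$
The map $R_+^1$ has no fixed point outside $D_+$. The homeomorphism $\kappa_+:D_+\to\mathbb C$ given by $\kappa_+(w)=w/(1-|w|)$ conjugates $R^r_+$ to multiplication by $2^{-r}e^{i\pi r}$.

Choose a Möbius automorphism $\mu$ of $D$ such that $D_-=\mu(D_+)$ is disjoint from $D_+$. Put $R_-^r=\mu R_+^r\mu^{-1}$ and $\kappa_-=\kappa_+\mu^{-1}$. Define $\Phi_r=R_+^r$ for $r\ge0$, and $\Phi_r=R_-^{-r}$ for $r\le0$. Then $(w,r)\mapsto(\Phi_rw,r)$ is a homeomorphism of $D\times\mathbb R$.

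Let $Y=D\times[-\infty,\infty]$. For finite $r$, define
$$T(\Phi_rw,r)=(\Phi_{r+1}w,r+1).$$
Thus $T(v,r)=(R_+^1v,r+1)$ for $r\ge0$, and $T(v,r)=(R_-^{-1}v,r+1)$ for $r\le-1$. These two formulas extend $T$ to a homeomorphism of $Y$. Set
$$U_\pm=\{(\Phi_rw,r)\mid w\in D_\pm,\ r\in\mathbb R\}\ \cup\ (D_\pm\times\{\pm\infty\}).$$

These sets are disjoint and $T$-invariant. They are open, because the part of $U_\pm$ with $\pm r>0$ is the product of $D_\pm$ with the corresponding interval. A fixed point of $T$ has $r=\pm\infty$, and its first coordinate is fixed by $R_\pm^1$. It therefore lies in $U_\pm$, which proves item 1.

For item 2, consider the map
$$(\Phi_rw,r)\longmapsto\big(\kappa_\pm(R_\pm^{\pm r}w),\ 2^{\mp r}\big).$$
It is a homeomorphism from the part of $U_\pm$ with finite $r$ onto $\mathbb C\times(0,\infty)$. For $\pm r>0$ it has the form $(v,r)\mapsto(\kappa_\pm(v),2^{\mp r})$, so it extends to a homeomorphism $U_\pm\to E$. Replacing $r$ by $r\pm1$, with $w$ unchanged, multiplies the first coordinate by $-\frac12$ and the second by $\frac12$. Hence this homeomorphism conjugates $T^{\pm1}$ to $\frac12\iota$. ∎

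### A.3 Sets Closed under Medians

The proofs of Lemmas 8 and 11 use the same test for being an AR. Results of this kind are familiar in abstract convexity [11], and we include a proof. Write $\operatorname{med}$ for the coordinatewise median of three points.

**Lemma 15.** *Let $V$ be countable and let $J\subseteq[-\infty,\infty]$ be a closed interval. Let $K\subseteq J^V$ be non-empty, closed, connected, and closed under $\operatorname{med}$. Then $K$ is an AR. So is every non-empty subset of $K$ obtained by prescribing the values of some coordinates.*

*Proof.* Let $B\subseteq J^V$ be a product of intervals, and let $x,y\in K\cap B$. The map $z\mapsto\operatorname{med}(x,y,z)$ sends $K$ onto a connected subset of $K\cap B$ containing $x$ and $y$. Thus $K\cap B$ is connected. It follows that $K$ is locally connected, and also that the second assertion is a consequence of the first.

Fix $o\in K$, and define a continuous map $r:2^K\to J^V$ by
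$$r(A)_v=\operatorname{med}\Big(o_v,\ \min_{x\in A}x_v,\ \max_{x\in A}x_v\Big).$$
We have $r(\{x\})=x$ and $r(A\cup\{x\})=\operatorname{med}(o,r(A),x)$. By induction, $r$ maps finite sets into $K$. Finite sets are dense in $2^K$, so $r(2^K)\subseteq K$. Hence $K$ is homeomorphic to a retract of $2^K$, which is an AR by Wojdysławski's theorem. ∎

Call a condition of the form "$x_v\in I$ or $x_w\in I'$" a *clause*, where $I$ and $I'$ are closed intervals, possibly single points. If three points satisfy a clause, then two of them satisfy the same alternative, and so does their median. Any set defined by clauses is therefore closed and closed under $\operatorname{med}$.

Below we write $c(s)=\min(1,\max(0,s))$.

### A.4 Proof of Lemma 8

Let $V=G/H$, and let $K\subseteq[0,1]^V$ be defined by the clauses

- $x_w=0$ or $x_{w^\uparrow}=1$, for each vertex $w$;
- $x_v=0$ or $x_w=0$, for distinct vertices $v,w$ of the same level.

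For $x\in K$ and $r\in[-\infty,\infty]$, the point with coordinates $\min(x_v,c(r-\ell(v)))$ belongs to $K$. As $r$ varies, these points form a path from $0$ to $x$. Thus $K$ is connected, and Lemma 15 applies.

The group acts on $K$ by $(gx)_v=x_{g^{-1}v}$. A fixed point is constant on $V$, by transitivity. Since level $0$ has two distinct vertices, the only fixed point is $0$. Put $W=K\setminus\{0\}$.

By the first family of clauses, each $x\in K$ determines a unique $\rho(x)\in[-\infty,\infty]$ such that
$$x_{v_n}=c(\rho(x)-n)\qquad(n\in\mathbb Z).$$
The map $r\mapsto(c(r-n))_n$ is a continuous injection of a compact interval, so $\rho$ is continuous. It is onto, because each such sequence can be extended by zero off the axis. Its fibres are ARs by Lemma 15.

A non-zero coordinate forces the value $1$ at all ancestors, and some ancestor lies on the axis. Hence $\rho^{-1}(-\infty)=\{0\}$. It follows that $\rho:W\to(-\infty,\infty]$ is a resolution.

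Fix $g\in G$. By (1), there is $n_0$ such that $(gx)_{v_{n+\chi(g)}}=x_{v_n}$ for all $x\in K$ and $n\le n_0$. If $\rho(x)<n_0$, then both sides vanish at $n=n_0$. By the first family of clauses, they also vanish for every larger $n$. Thus $\rho(gx)=\rho(x)+\chi(g)$ outside the compact set $\rho^{-1}([n_0,\infty])$. ∎

### A.5 Proof of Lemma 11

**The space.** Let $K$ be the set of functions $x:G\to[-\infty,\infty]$ such that, for all $g\in G$ and $h\in H$,
$$x(gh)=x(g)+\psi(h), \tag{6}$$
$$x(gt^{-1})<0\ \Rightarrow\ x(g)=-\infty,\qquad x(gt^{-1})>0\ \Rightarrow\ x(g)=+\infty. \tag{7}$$
The group acts on $K$ by $(gx)(k)=x(g^{-1}k)$. A fixed point is a constant function. By (6) and $\psi\neq0$, the fixed points are exactly the two constants $\pm\infty$. Let $W$ be $K$ with these two points removed.

Choose a representative $g_v$ for each $v\in V=G/H$, with $g_{v_n}=t^n$. The coordinates $x_v=x(g_v)$ identify the solutions of (6) homeomorphically with $[-\infty,\infty]^V$. For a solution of (6), we have
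$$x(ght^{-1})=x(gt^{-1})+\psi(tht^{-1})=x(gt^{-1}).$$
Hence condition (7) at $g$ depends only on the coset $w=gH$. It takes the form
$$x_{w^\uparrow}<\theta_w\ \Rightarrow\ x_w=-\infty,\qquad x_{w^\uparrow}>\theta_w\ \Rightarrow\ x_w=+\infty, \tag{8}$$
where $\theta_w$ is a real constant, equal to $0$ on the axis. Each implication in (8) is a clause. For every value of $x_{w^\uparrow}$, the permitted values of $x_w$ form either a single point or the whole interval.

**Connectedness.** Exhaust $V$ by an increasing sequence of finite subtrees. For one such subtree, consider the assignments to its vertices that satisfy (8) along its edges. This set is connected, as we see by starting from the common ancestor in the subtree and adding one child at a time. At each step, forgetting the new coordinate is a continuous surjection of compact Hausdorff spaces with connected fibres and connected image, so its domain is connected.

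Leaving all the other coordinates free, we obtain a decreasing sequence of compact connected sets with intersection $K$. Thus $K$ is connected, and Lemma 15 applies.

**The projection.** By (8), the axis sequence $\xi_n=x(t^n)$ has one of two forms. Either it is constantly $0$, $+\infty$, or $-\infty$, or it has a first non-zero term, after which every term is infinite and of the same sign as that term. Consequently there is a unique $\rho(x)\in[-\infty,\infty]$ with
$$\tanh\xi_n=\operatorname{sgn}(\rho(x))\;c\big(2^n|\rho(x)|-1\big)\qquad(n\in\mathbb Z). \tag{9}$$
The sequence on the right depends continuously and injectively on $\rho(x)\in[-\infty,\infty]$, so $\rho$ is continuous.

Every sequence of this form extends to a point of $K$: choose the remaining coordinates in order of distance from the axis, subject to (8). Hence $\rho$ is onto. Its fibres are ARs by Lemma 15. If $\rho(x)=\pm\infty$, then (8) propagates this value from the axis to every vertex. Thus $W=\rho^{-1}(\mathbb R)$, and $\rho:W\to\mathbb R$ is a resolution.

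**The estimate.** Fix $g\in G$, and put $k=\chi(g)$ and $a=g^{-1}t^k\in N$. There is $n_0$ such that $t^{-n}at^n\in tHt^{-1}$ for all $n\le n_0$. For these $n$, equation (6) gives
$$(gx)(t^{n+k})=x(at^n)=x(t^n)+\psi(t^{-n}at^n)=x(t^n).$$

Suppose that $|\rho(x)|>2^{-n_0}$. Then $x(t^{n_0})\ne0$, so (8) extends the equality $(gx)(t^{n+k})=x(t^n)$ to all $n>n_0$. By (9), we conclude that $\rho(gx)=2^{-k}\rho(x)$.

The continuous real-valued function $x\mapsto\rho(gx)-2^{-k}\rho(x)$ on $W$ therefore vanishes outside the compact set $\rho^{-1}([-2^{-n_0},2^{-n_0}])$. In particular, it is bounded. ∎
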